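\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem*{quest*}{Question}
\newcommand{\mbb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathrm R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Local-global principles for constant groups\\ with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

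\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field $K$, and let $G$ be a linear algebraic group over $K$. For semistable curves we show that the obstruction to the local-global principle for $G$-torsors with respect to discrete valuations equals the patching obstruction. For Mumford curves with a rational point, and groups with split unipotent radical, we compute it in terms of the reduction graph and $G(K)/\R$. We assume neither rationality, connectedness, good reduction nor tameness of $G$, and the residue field is arbitrary. The formula does not extend to all semistable curves: for a torus and an elliptic curve with good reduction, the obstruction can be non-trivial over $\mbb Q_2$ and infinite over $\overline{\mbb F}_2((t))$.
\end{abstract}

\section{Introduction}

Let $T$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $F$ be the function field of a smooth projective geometrically connected $K$-curve, and let $\wh X$ be a regular projective model of $F$ over $T$, with closed fiber $X$ and reduction graph $\Gamma$. For a linear algebraic group $G$ over $F$ there are two obstruction sets
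\[\Sha_X(F,G)\subseteq\Sha(F,G)\subseteq H^1(F,G).\]
The first consists of the torsors that are trivial over the fraction field of each complete local ring of $\wh X$ at a point of $X$. The second consists of those that are trivial over the completion of $F$ at each discrete valuation.

The main theorem of Harbater, Hartmann and Krashen \cite[Corollary~6.5]{HHK} says that if all components of $G$ are rational varieties, then
\begin{equation}\label{hhk}
\Sha_X(F,G)\cong\Hom(\pi_1(\Gamma),G/G^0)/\!\sim,
\end{equation}
where $\sim$ is conjugacy. They obtain the same formula for $\Sha(F,G)$ if $k$ is algebraically closed of characteristic zero, or if $G^0$ extends to a reductive group scheme over $\wh X$. They ask whether these extra hypotheses are needed, what the obstruction is for non-rational groups, and whether it is finite.

Since then, non-rational counterexamples to the local-global principle have been found in \cite{CPS}, \cite{CH1} and \cite{CH2}, including infinite obstructions over suitable non-closed residue fields. The closest analog of \eqref{hhk} is in \cite{CH2}. It treats reductive group schemes \emph{over $T$}, when $\operatorname{char}k$ is not a bad prime for the group and $X$ consists of projective lines meeting at rational points, and it replaces $G/G^0$ by the group $G(k)/\R$ of $\R$-equivalence classes. Gille and Parimala \cite{GP2} show that $\Sha(F,G)$ is the union of the sets $\Sha_X(F,G)$ over all models if $G$ is connected reductive, $p=\operatorname{char}k$ does not divide the order of its Weyl group, and $G$ becomes an inner form over a Galois extension of degree prime to $p$. Thus the first result needs good reduction and the second needs tame ramification. Neither covers all \emph{constant} groups, by which we mean groups defined over $K$.

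\begin{quest*}
What is $\Sha(F,G)$ for a constant group with bad, possibly wild, reduction? Is it still governed by the reduction graph?
\end{quest*}

Our main result removes the rationality hypothesis from \eqref{hhk} for constant groups on Mumford curves. It applies to discrete valuations, over every residue field.

\begin{thm*}[Theorem~\ref{main}]
Suppose that $X$ is reduced and consists of copies of $\mbb P^1_k$ crossing normally at $k$-points, and that $\wh X(K)\ne\varnothing$. Let $G$ be a linear algebraic group over $K$ whose unipotent radical is defined and split over $K$. Then
\[\Sha(F,G)=\Sha_X(F,G)\cong\Hom\bigl(\pi_1(\Gamma),G(K)/\R\bigr)/\!\sim.\]
Hence the local-global principle holds if and only if $G(K)/\R$ is trivial or $\Gamma$ is a tree.
\end{thm*}

The hypothesis on $G$ always holds if $\operatorname{char}K=0$ or if $G^0$ is reductive, and a $K$-point always exists if $k$ is infinite. For rational $G$ we have $G(K)/\R=G/G^0$, and we recover \eqref{hhk}. The equality of the two obstructions holds more generally.

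\begin{thm*}[Theorem~\ref{comparison}]
If $\wh X$ is strictly semistable, then $\Sha(F,G)=\Sha_X(F,G)$ for every linear algebraic group $G$ over $K$.
\end{thm*}

One would therefore like the formula for all semistable curves. It would predict a trivial obstruction for curves with good reduction, as is the case for rational groups and for tori over $T$ (\cite[Theorem~7.3]{CH1}). We show that this is false. Even finiteness fails, with an algebraically closed residue field.

\begin{thm*}[Theorems~\ref{dyadic} and~\ref{infinite}]
There are a torus $S$ over $K$ and an elliptic curve over $K$ with good reduction, with function field $F$, such that
\begin{enumerate}
\item[(a)] $K=\mbb Q_2$ and $\Sha(F,S)$ is non-trivial; or such that
\item[(b)] $K=k((t))$, for any given algebraically closed field $k$ of characteristic $2$, and $\Sha(F,S)$ surjects onto $k$.
\end{enumerate}
\end{thm*}

Our positive results use that $G$ is constant and that the curve is semistable. We do not decide whether \eqref{hhk} computes $\Sha(F,G)$ for every rational group over $F$.

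\medskip
\noindent\textbf{Methods and structure of the manuscript.}
Section~\ref{sec_line} moves local questions on $\wh X$ to the projective line, where torsors under constant groups are understood. Section~\ref{sec_red} reduces the main theorem to anisotropic groups; a reduction of this kind is also used in \cite{CH2}. In Section~\ref{sec_mum} we replace the missing reductive model by a smooth model that contains all points over the Gauss completion of $K(x)$. Successive approximation then makes the patching data constant, and Mumford uniformization shows when two such data give the same torsor. Section~\ref{sec_good} contains the two examples.

\medskip
\noindent\textbf{Terminology.}
Linear algebraic groups are smooth and affine, and need not be connected. The normal subgroup $\R G(K)\subseteq G^0(K)$ consists of the values $f(1)$, where $f\in G(K(x))$ is regular at $0$ and $1$ and $f(0)=1$. We put $G(K)/\R=G(K)/\R G(K)$. We write $K_1$ for the completion of $K(x)$ at the Gauss valuation and $T_1$ for its valuation ring. A $G$-torsor is \emph{unramified} at a discrete valuation trivial on $K$ if it extends to a torsor over the complete valuation ring.

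\section{Patching and the projective line}\label{sec_line}

We use the notation of \cite[Section~3]{HHK}. Thus $\mc P$ is a non-empty finite set of closed points of $X$ containing the singular points, $\mc U$ is the set of components of $X\smallsetminus\mc P$, and $\mc B$ is the set of branches of $X$ at the points of $\mc P$. The associated complete rings are $\wh R_P,\wh R_U,\wh R_\wp$, with fraction fields $F_P,F_U,F_\wp$. The graph $\Gamma$ has vertex set $\mc P\cup\mc U$ and edge set $\mc B$. The torsors that are trivial over $F_\xi$ for all $\xi\in\mc P\cup\mc U$ form the set
\begin{equation}\label{cosets}
\Sha_{\mc P}(F,G)=\prod_{\mc U}G(F_U)\Big\backslash\prod_{\mc B}G(F_\wp)\Big/\prod_{\mc P}G(F_P),
\end{equation}
and $\bigcup_{\mc P}\Sha_{\mc P}(F,G)=\Sha_X(F,G)\subseteq\Sha(F,G)$. See \cite[Corollaries~3.6, 5.9 and Proposition~8.2]{HHK}.

\begin{hyp}\label{semistable}
The regular model $\wh X$ is \emph{strictly semistable}: $X$ is reduced, and its components are smooth and cross normally at points with separable residue field over $k$.
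\end{hyp}

\begin{hyp}\label{mumford}
In addition, the components of $X$ are isomorphic to $\mbb P^1_k$ and the nodes are $k$-points.
\end{hyp}

We need the following theorem of Bouthier, \v Cesnavi\v cius and Scavia \cite{BCS}, which for reductive groups goes back to \cite{RR} and \cite{Gi}. Let $H$ be a connected linear algebraic group over a field $\kappa$, with no non-trivial split unipotent normal subgroup. Then every $H$-torsor over $\mbb P^1_\kappa$ that is trivial at a rational point is induced from $\mc O(1)$ by a homomorphism $\mbb G_m\to H$.

\begin{lemma}\label{line}
Let $H$ be any linear algebraic group over a field $\kappa$. An $H$-torsor over $\mbb P^1_\kappa$ that is trivial at a rational point is generically trivial. It is trivial if $H$ contains no copy of $\mbb G_m$.
\end{lemma}

\begin{proof}
Since $\mbb P^1$ is geometrically simply connected, the component of the torsor through the given point is an $H^0$-torsor. So we may assume that $H$ is connected. Let $V$ be its largest split unipotent normal subgroup. The induced $H/V$-torsor is trivial over $\mbb A^1$ by the theorem just quoted. If $H$ contains no $\mbb G_m$, then neither does $H/V$, and that torsor is trivial over $\mbb P^1$. Finally, $V$-torsors over $\mbb A^1$ or $\mbb P^1$ are trivial, since $H^1(\mc O)=0$.
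\end{proof}

A \emph{standard pair} over $T$ is a pair $(\wh Y,Q)$, where either $\wh Y=\mbb P^1_T$ and $Q$ is a closed point, or $\wh Y$ is the blow-up of $\mbb P^1_T$ at a $k$-point and $Q$ is the node of its closed fiber. We use primes for the fields attached to $\wh Y$ and $\{Q\}$.

\begin{lemma}\label{local}
Let $G$ be a linear algebraic group over $K$, and let $(\wh Y,Q)$ be a standard pair.
\begin{enumerate}
\item[(a)] The set $\Sha_{\{Q\}}(K(x),G)$ is trivial.
\item[(b)] A $G$-torsor over $F'_Q$ is trivial if it is trivial at the branches at $Q$ and unramified at all other height one primes of the complete local ring.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a torsor as in (b), \cite[Theorem~3.5]{HHK} provides a torsor $Z$ over $K(x)$ that induces it and is trivial over each $F'_U$. For both parts it suffices to show that every such $Z$ is trivial.

Let $y$ be a closed point of $\mbb P^1_K$. If $y$ specializes into some $U$, then the completion $K(x)_y$ contains $F'_U$, so $Z$ is trivial there. Otherwise $K(x)_y$ is the completion of $F'_Q$ at a height one prime not containing $t$, so $Z$ is unramified at $y$. By formal gluing at finitely many points, $Z$ extends to a torsor over $\mbb P^1_K$ that is trivial at a chosen $K$-point specializing into some $U$. Now apply Lemma~\ref{line}.
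\end{proof}

\begin{thm}\label{comparison}
Under Hypothesis~\ref{semistable}, let $G$ be a linear algebraic group over $K$. Then $\Sha(F,G)=\Sha_X(F,G)$. A torsor lies in this set as soon as it is trivial over the completions of $F$ at the codimension one points of $\wh X$.
\end{thm}

\begin{proof}
Let $P\in X$ be a closed point. We claim that $\wh R_P$ is the complete local ring of a standard pair over a finite unramified extension $T'$ of $T$. If $P$ is a node, then $\wh R_P\cong T'[[x,y]]/(xy-t)$, where $T'$ has residue field $\kappa(P)$. If $P$ is a smooth point, then $\Omega_{\kappa(P)/k}$ has dimension at most one, so $\kappa(P)/k$ is a simple extension. Choose a function $x$ whose value at $P$ generates it, and whose differential on $X$ does not vanish at $P$. The second condition is automatic if $\kappa(P)/k$ is inseparable, and otherwise it can be arranged by adding a local parameter. Then $x$ is \'etale at $P$ with trivial residue extension, and the claim holds with $T'=T$.

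Each height one prime of $\wh R_P$ lies over a codimension one point of $\wh X$. So a torsor as in the statement is trivial over the completion of $F_P$ at each such prime. By Lemma~\ref{local}(b) it is trivial over $F_P$. It is trivial at the generic points of $X$ by assumption.
\end{proof}

In particular, under Hypothesis~\ref{semistable}, formula \eqref{hhk} computes $\Sha(F,G)$ for every constant rational group, whatever the residue field.

\begin{cor}\label{gauss}
Under Hypothesis~\ref{mumford}, there are subfields $K_\wp\subset F_\wp$, isomorphic to $K_1$ as valued fields over $K$, such that every double coset in \eqref{cosets} meets $\prod_{\mc B}G(K_\wp)$.
\end{cor}

\begin{proof}
For $P\in\mc P$, identify $\wh R_P$ with the complete local ring of a standard pair $(\wh Y,Q)$ as above; now $T'=T$. A branch $\wp$ at $P$ corresponds to a component of the closed fiber of $\wh Y$. Let $K_\wp$ be the completion of $K(x)$ along that component. It contains the corresponding field $F'_U$. By Lemma~\ref{local}(a) and \eqref{cosets} for $\wh Y$,
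\[\prod_{\wp\text{ at }P}G(F_\wp)=\Bigl(\prod_{\wp\text{ at }P}G(K_\wp)\Bigr)\cdot G(F_P).\qedhere\]
\end{proof}

\section{Reduction to anisotropic groups}\label{sec_red}

We assume Hypothesis~\ref{mumford} in this section and the next, and we put $\Pi=\pi_1(\Gamma)$. This is a free group of finite rank, independent of $\mc P$.

There is a finite morphism $\wh X\to\mbb P^1_T$ under which $\mc P$ is the inverse image of $\infty\in\mbb P^1_k$ (\cite[Proposition~3.3]{HHK}). Put $F'=K(x)$, and let $F_1,F_2,F_0$ be the fields attached to $\infty$, to $\mbb A^1_k$ and to the branch at $\infty$. Then $F_1\cap F_2=F'$, and $F_1$ is dense in $F_0$. Tensoring $F_1,F_2,F_0$ with $F$ over $F'$ gives $\prod F_P$, $\prod F_U$, $\prod F_\wp$ respectively (\cite[Lemma~6.2]{HH}).

\begin{lemma}\label{rational}
Let $Y$ be a geometrically integral $F$-variety. For each $\xi\in\mc P\cup\mc U$, let $Y_\xi\subseteq Y_{F_\xi}$ be a non-empty open subset that is rational over $F_\xi$. Then some point of $Y(F)$ lies in every $Y_\xi$.
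\end{lemma}

\begin{proof}
After shrinking, $Y$ is smooth and affine, and each $Y_\xi$ is an affine open subset of an affine space. The Weil restriction $Y'=R_{F/F'}Y$ is smooth and geometrically connected (\cite[A.5.2, A.5.9]{CGP}). The Weil restrictions of the $Y_\xi$ give open immersions $\phi_i:V_i\to Y'_{F_i}$ for $i=1,2$, with $V_i\subseteq\mbb A^n_{F_i}$ open and non-empty. The map $\tau=\phi_1^{-1}\phi_2$ from $V_2$ to $V_1$ is birational over $F_0$. Choose $w_0\in V_2(F_2)$ at which it is a local isomorphism, and put
\[f(v,w)=\tau(w_0+w)-\tau(w_0)-v.\]
This rational map vanishes at the origin, and both its partial differentials there are invertible. By \cite[Proposition~4.1]{HHK}, every sufficiently small element of $F_0^n$ equals $f(v,w)$ for some $(v,w)\in F_1^n\times F_2^n$ in its domain. Apply this to $v_0-\tau(w_0)$, with $v_0\in F_1^n$ close to $\tau(w_0)$. Then $\phi_2(w_0+w)=\phi_1(v_0+v)$ lies in $Y'(F_1)\cap Y'(F_2)=Y(F)$.
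\end{proof}

\begin{prop}\label{quotient}
Let $A$ be a normal subgroup of a linear algebraic group $G$ over $K$. Suppose that $A$ is a split torus or a split unipotent group. Then $\Sha(F,G)\to\Sha(F,G/A)$ and $G(K)/\R\to(G/A)(K)/\R$ are bijective.
\end{prop}

\begin{proof}
The map $G\to G/A$ is surjective on points over semilocal $K$-algebras, and $A(K)=\R A(K)$. This gives the second assertion. With Theorem~\ref{comparison} and \eqref{cosets}, it also gives surjectivity in the first.

Let $Z,Z'\in\Sha_{\mc P}(F,G)$, and let $\iota:Z/A\to Z'/A$ be an isomorphism. Over each $F_\xi$, the variety of isomorphisms $Z\to Z'$ above $\iota$ is the fiber of $G\to G/A$ over a rational point. So it is isomorphic to $A$ there, and by Lemma~\ref{rational} it has an $F$-point.
\end{proof}

The next lemma is essentially due to Gille and Parimala \cite[Section~3]{GP1}.

\begin{lemma}\label{open}
If $G^0$ is reductive, then $\R G(K)$ is open in $G(K)$, and the double cosets in \eqref{cosets} are open in $\prod_{\mc B}G(F_\wp)$.
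\end{lemma}

\begin{proof}
A connected reductive group $H$ is birational to its generic maximal torus, over the rational variety of maximal tori (\cite[XIV, \S6]{SGA}). Every torus is a quotient of a quasi-trivial torus by a torus. So $H$ is separably unirational. Over an infinite field we may translate and restrict to a linear subspace, and we obtain a rational map $\psi:\mbb A^n\dashrightarrow H$ that is \'etale at $0$ with $\psi(0)=1$. Taking $H=G^0$ proves the first assertion.

Let $Z$ be the torsor given by $(g_\wp)$. The group $\Aut(Z)^0$ has such a map $\psi$ over $F$, and hence so does $H'=R_{F/F'}\Aut(Z)^0$ over $F'$. The analytic map $f(v,w)=\psi^{-1}(\psi(w)\psi(v))$ over $F_0$ satisfies $f(v,0)=f(0,v)=v$. By \cite[\S3.1]{GP1}, the values of any such map on $F_1^n\times F_2^n$ cover a neighborhood of $0$. So $H'(F_2)H'(F_1)$ is a neighborhood of $1$ in $H'(F_0)$. In terms of the trivializations over the $F_U$, its elements have the form $(h_Ug_\wp h_Pg_\wp^{-1})$. This proves the second assertion.
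\end{proof}

Call $G$ \emph{admissible} if its unipotent radical is defined and split over $K$. Tuples $(c_\wp)\in G(K)^{\mc B}$, modulo the changes $c_\wp\mapsto a_U^{-1}c_\wp a_P$ with $a_\xi\in G(K)$, correspond to conjugacy classes of homomorphisms $\rho:\Pi\to G(K)$. So \eqref{cosets} attaches a torsor $Z_\rho$ to each $\rho$.

\begin{prop}\label{map}
If $G$ is admissible, then $\rho\mapsto Z_\rho$ induces a map
\[\Phi_G:\Hom(\Pi,G(K)/\R)/\!\sim\ \longrightarrow\ \Sha(F,G),\]
which is functorial in $G$.
\end{prop}

\begin{proof}
By Proposition~\ref{quotient} we may assume that $G^0$ is reductive. Since $\Pi$ is free, we need only show that $(c_\wp)$ and $(c_\wp r_\wp)$ lie in the same double coset when $r_\wp\in\R G(K)$. Choose $f_\wp\in G(K(x))$ with $f_\wp(0)=1$ and $f_\wp(1)=r_\wp$. For each branch $\wp$ at $P$, choose $a_\wp\in F_P$ close to $1$ in $F_\wp$, and close to $0$ at the other branch at $P$ if there is one. Then $h_P=\prod_{\wp\text{ at }P}f_\wp(a_\wp)\in G(F_P)$ is close to $r_\wp$ in each $G(F_\wp)$. So $(c_\wp r_\wp h_P^{-1})$ is as close to $(c_\wp)$ as we wish, and Lemma~\ref{open} applies.
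\end{proof}

\begin{prop}\label{reduction}
If $\Phi_G$ is surjective (resp.\ bijective) whenever $G^0$ is reductive and anisotropic, then the same holds for every admissible $G$.
\end{prop}

\begin{proof}
We repeatedly change the group along homomorphisms that are bijective both on $\Sha$ and on $\R$-equivalence classes. By Proposition~\ref{quotient} we may assume that $G^0$ is reductive.

\textit{Step 1: Components.} Let $G_1\subseteq G$ be the union of the components that have a $K$-point. We claim that $G(K_1)=G_1(K_1)$. A component $C$ with a $K_1$-point is geometrically connected, so it is a $G^0$-torsor. Apply Lemma~\ref{local}(b) to $C$ at the origin $Q$ of $\mbb P^1_k$. The field at the branch contains $K_1$, so $C$ has a point over $F'_Q\subset K((x))$. A torsor with a $K((x))$-point has a $K$-point (\cite[Theorem~1.1]{FG}). This proves the claim.

By Corollary~\ref{gauss}, $\Sha(F,G_1)\to\Sha(F,G)$ is now surjective. Suppose that $g'_\wp=h_U^{-1}g_\wp h_P$ with all $g_\wp,g'_\wp$ in $G_1$. Each $F_U$ embeds in $K_1$, so $h_U$ lies in $G_1$, and hence so does $h_P$. Thus the map is injective, and we may assume that $G=G_1$.

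\textit{Step 2: Parabolic subgroups.} Let $B^0$ be a minimal parabolic $K$-subgroup of $G^0$, and let $B=N_G(B^0)$. Minimal parabolic $K$-subgroups are conjugate under $G^0(K)$ (\cite[Theorem~20.9]{Bo}). Hence $G(K)=G^0(K)B(K)$ and $G/B=G^0/B^0$. Let $V^-$ be the unipotent radical of an opposite parabolic subgroup, so that $V^-\times B^0$ is open in $G^0$. A non-empty open subset of a connected reductive group has the same $\R$-equivalence classes as the group (\cite[Proposition~11]{CS}). It follows that $B(K)/\R\to G(K)/\R$ is bijective.

Let $Z\in\Sha_{\mc P}(F,G)$. A trivialization over $F_\xi$ identifies $V^-$ with an open subset of $(Z/B)_{F_\xi}$. By Lemma~\ref{rational}, some $F$-point of $Z/B$ lies in all of these open subsets. The fiber of $Z$ over that point is a $B$-torsor with a point over each $F_\xi$. So $\Sha(F,B)\to\Sha(F,G)$ is surjective. Two $F$-points of $Z/B$ correspond to geometrically conjugate parabolic $F$-subgroups of $\Aut(Z)^0$, so they are conjugate under $\Aut(Z)^0(F)$ (\cite[Theorem~20.9]{Bo}). Hence the map is also injective.

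\textit{Step 3.} Divide $B$ by its unipotent radical, which is split. Then divide by the maximal split central torus of the identity component. Proposition~\ref{quotient} applies both times, and the resulting group has anisotropic reductive identity component.
\end{proof}

\section{Torsors on Mumford curves}\label{sec_mum}

Until Theorem~\ref{main}, we suppose that $G^0$ is reductive and anisotropic over $K$.

\begin{lemma}\label{model}
There is a smooth affine $T$-group scheme $\mc G$ with generic fiber $G$ such that $\mc G(T_1)=G(K_1)$. Its closed fiber contains no copy of $\mbb G_m$.
\end{lemma}

\begin{proof}
There is an unramified Galois extension $K'/K$ with infinite residue field over which $G^0$ stays anisotropic. If $k$ is infinite, take $K'=K$. If $k$ is finite, then $G^0$ is isogenous to a product of a torus and groups $R_{E/K}\SL_1(D)$ (\cite[Section~4]{BT}). In that case take the unramified $\mbb Z_\ell$-extension for a large prime $\ell$.

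Let $T'$ be the valuation ring of $K'$, and embed $G$ in $\SL_n$. The group $G(K')$ is bounded, by the theorem of Bruhat, Tits and Rousseau (\cite{Pr}). So $G(K')\cdot T^n$ spans a Galois-stable $T'$-lattice, and this lattice descends to $T$. After a change of basis over $K$ we have $G(K')\subseteq\SL_n(T')$. By density the same holds over the completion $\wh K'$.

Suppose that some $g\in G(K_1)$ is not integral. Write $g=t^{-m}g_0$, where $m>0$ and $g_0$ is integral with a unit entry. The conditions that $t^{-m}g_0\in G$ and that this entry is invertible define a $T$-scheme $W$ of finite type with a $T_1$-point. Now $T_1/t^N$ is a localization of $(T/t^N)[x]$. Since $T'$ has infinite residue field, we can specialize $x$ to obtain a point of $W(T'/t^N)$ for every $N$. By Greenberg's theorem \cite{Gr}, $W$ has a point over the completion of $T'$. This gives a non-integral point of $G(\wh K')$, a contradiction.

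Let $\mc G$ be the group smoothening of the closure of $G$ in $\SL_{n,T}$. It has the same $T_1$-points as that closure, because $T_1$ has uniformizer $t$ and separable residue extension (\cite[\S\S3.6, 7.1]{BLR}). A split torus in $\mc G_k$ would lift to $\mc G$ (\cite[XI, 4.1]{SGA}), contrary to anisotropy.
\end{proof}

Note that $\mc G(T)=G(K)$. The next result is analogous to Faltings's description of semistable vector bundles on Mumford curves by representations \cite{Fa}.

\begin{prop}\label{onto}
The map $\Phi_G$ is surjective.
\end{prop}

\begin{proof}
By Theorem~\ref{comparison}, Corollary~\ref{gauss} and Lemma~\ref{model}, a given class is represented, for some $\mc P$, by elements $g_\wp\in\mc G(\wh R_\wp)$. We will modify them on the left by $\prod\mc G(\wh R_U)$ and on the right by $\prod\mc G(\wh R_P)$ until they lie in $\mc G(T)$. We freely use smoothness to lift points.

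For a branch $\wp$ at $P$ on a component $C$ of $X$, put $O_\wp=\wh{\mc O}_{C,P}$. Its fraction field is $\wh R_\wp/t$. If $P$ is a smooth point, then $\wh R_P/t=O_\wp$. If $P$ is a node with branches $\wp,\wp'$, then $\wh R_P/t=O_\wp\times_kO_{\wp'}$.

The reductions $\bar g_\wp$ at the branches on $C\cong\mbb P^1_k$ define a $\mc G_k$-torsor over $C$ that is trivial at every point. It is trivial by Lemmas~\ref{line} and~\ref{model}. After a modification on the left, we may therefore assume that $\bar g_\wp\in\mc G(O_\wp)$ for all $\wp$. At a smooth point, a modification on the right gives $\bar g_\wp=1$. At a node, write $\bar g_\wp=\bar g_\wp(P)\,b_\wp$. Both $b_\wp$ and $b_{\wp'}$ have value $1$ at $P$, so $(b_\wp,b_{\wp'})\in\mc G(\wh R_P/t)$, and we can remove this factor. Thus $g_\wp\equiv c_\wp\bmod t$ for some $c_\wp\in\mc G(T)$.

Suppose that $g_\wp\equiv c_\wp\bmod t^n$, with $n\ge1$. Modulo $t^{n+1}$, the element $g_\wp c_\wp^{-1}$ is given by some $\alpha_\wp\in\mathfrak g\otimes_k\wh R_\wp/t$, where $\mathfrak g=\operatorname{Lie}\mc G_k$. Since $H^1(C,\mc O_C)=0$, a modification on the left puts every $\alpha_\wp$ in $\mathfrak g\otimes O_\wp$. At a smooth point we remove $\alpha_\wp$ on the right. At a node we absorb the value $\alpha_\wp(P)\in\mathfrak g$ into $c_\wp$. The two elements $\operatorname{Ad}(c_\wp^{-1})(\alpha_\wp-\alpha_\wp(P))$ vanish at $P$, so they come from $\mathfrak g\otimes\wh R_P/t$ and can be removed on the right. Now $g_\wp\equiv c_\wp\bmod t^{n+1}$.

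All changes made in this step are trivial modulo $t^n$. Since $\wh R_U$, $\wh R_P$ and $T$ are $t$-adically complete, the process converges.
\end{proof}

\begin{prop}\label{into}
If $\wh X(K)\ne\varnothing$, then $\Phi_G$ is injective.
\end{prop}

\begin{proof}
We may assume that $\Pi\ne1$. Let $\mathfrak Y$ be the covering of the formal completion of $\wh X$ that corresponds to the universal cover of $\Gamma$. Its closed fiber is a tree of projective lines. By Tate and Mumford uniformization (\cite{Mu}, \cite[Chapter~5]{FP}), its generic fiber $\Omega$ is an open subspace of the analytic line $\mbb P^1_K$. The $K$-points of the curve lift to $\Omega$, so $\Omega(K)$ has infinitely many $\Pi$-orbits.

Embed $\mc G$ in $\GL_N$ over $T$. For $\rho:\Pi\to\mc G(T)$, the formal vector bundle $(\mathfrak Y\times\mbb A^N)/\Pi$ is algebraic by Grothendieck's existence theorem. Its transition matrices are the constants $c_\wp$, so its generic fiber is the vector space associated to $Z_\rho$. An isomorphism $Z_\rho\to Z_{\rho'}$ is thus a rational map between two such bundles. Pulling back, we get a meromorphic map $f$ from $\Omega$ to $G$, regular outside finitely many orbits, such that
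\begin{equation}\label{equivariant}
f(\gamma z)=\rho'(\gamma)f(z)\rho(\gamma)^{-1}\qquad(\gamma\in\Pi).
\end{equation}
Fix $z\in\Omega(K)$ outside these orbits, and let $\gamma\in\Pi$. We will show that $f(z)$ and $f(\gamma z)$ are $\R$-equivalent. By \eqref{equivariant}, $f(z)$ then conjugates $\rho$ to $\rho'$ modulo $\R G(K)$, as required.

Choose a finite connected set $\Delta$ of components of the closed fiber of $\mathfrak Y$ that includes those to which $z$ and $\gamma z$ reduce. Let $\mathfrak Y_n$ be the complement of the components at distance greater than $n$ from $\Delta$, and let $\Omega_n$ be its generic fiber. A function on $\mathfrak Y_n$ is constant modulo $t$ on the union of the components at distance at most $n-1$, because these are complete and their union is connected. So on $\mathfrak Y_{n-1}$ it is a constant plus $t$ times a function. By induction,
\begin{equation}\label{schwarz}
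\phi(z)\equiv\phi(\gamma z)\bmod t^n\qquad\text{for all }\phi\in\mc O(\mathfrak Y_n).
\end{equation}

By Lemma~\ref{open}, we can fix $n$ such that $\R G(K)$ contains the kernel of $\mc G(T)\to\mc G(T/t^n)$. The map $f$ has finitely many poles in $\Omega_n$. Use its expansions at these points to glue trivial torsors into a $G$-torsor over $\mbb P^1_K$. This torsor is trivial by Lemma~\ref{line}. So there is an $r\in G(K(x))$, regular away from these poles, such that $u=r^{-1}f$ is an analytic map $\Omega_n\to G$.

At the generic point of each component of the closed fiber of $\mathfrak Y_n$, the map $u$ gives an element of $G(K_1)=\mc G(T_1)$. Since the closed fiber is reduced, $u$ lies in $\mc G(\mc O(\mathfrak Y_n))$. By \eqref{schwarz} and the choice of $n$, the elements $u(z)$ and $u(\gamma z)$ are $\R$-equivalent. So are $r(z)$ and $r(\gamma z)$, by definition. Hence so are $f(z)$ and $f(\gamma z)$.
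\end{proof}

\begin{thm}\label{main}
Under Hypothesis~\ref{mumford}, let $G$ be a linear algebraic group over $K$ whose unipotent radical is defined and split over $K$. Then
\[\Phi_G:\Hom(\pi_1(\Gamma),G(K)/\R)/\!\sim\ \longrightarrow\ \Sha_X(F,G)=\Sha(F,G)\]
is surjective, and it is bijective if $\wh X(K)\ne\varnothing$. In particular, $\Sha(F,G)$ is finite whenever $G(K)/\R$ is.
\end{thm}

\begin{proof}
Combine Theorem~\ref{comparison} with Propositions~\ref{reduction}, \ref{onto} and~\ref{into}.
\end{proof}

\section{Curves with good reduction}\label{sec_good}

We now show that the components of $X$ cannot be allowed to have positive genus in Theorem~\ref{main}. In both examples $\wh X$ is smooth, so $\Gamma$ is a tree and $\Sha=\Sha_X$. The group is the norm one torus $S=R^1_{L/K}\mbb G_m$ of a totally ramified extension $L/K$ with Galois group $\Sigma=(\mbb Z/2)^2$. By \cite[Proposition~15]{CS}, $\R S(K)$ is generated by the elements $\sigma(b)/b$. Thus $S(K)/\R=\wh H^{-1}(\Sigma,L^\times)$.

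\subsection{An example over a local field}

Let $K=\mbb Q_2$ and $L=K(\zeta_8)$. By local class field theory, $S(K)/\R\cong H_2(\Sigma,\mbb Z)=\mbb Z/2$. The two classes cannot be joined by a rational curve, but they can be joined by an analytic disc.

\begin{lemma}\label{disc}
There is a $g\in S(K\langle z\rangle)$ such that $g(0)$ and $g(-1)$ are not $\R$-equivalent.
\end{lemma}

\begin{proof}
Let $\mc S$ be the identity component of the N\'eron model of $S$, and let $\pi$ be a uniformizer of $L$. Over the completed maximal unramified extension of $K$, every point of $S$ is a product of elements $\sigma(b)/b$ (\cite[X, \S7]{Se}). If $b$ is a unit, then $\sigma(b)/b$ lies in $\mc S$, because $R_{\mc O_L/T}\mbb G_m$ is smooth with connected fibers. So $S(K)$ is generated by $\mc S(T)$ and the elements $\sigma(\pi)/\pi$. Hence some $a\in\mc S(T)$ is not in $\R S(K)$.

The torus $S$ is anisotropic over all unramified extensions. So $\mc S_k$ is unipotent, and as a variety it is an affine space. Choose a morphism $\mbb A^1_k\to\mc S_k$ sending $0$ to $1$ and $-1$ to $\bar a$. By smoothness it lifts, modulo successive powers of $t$, to some $g\in\mc S(T\langle z\rangle)$ with $g(0)=1$ and $g(-1)=a$.
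\end{proof}

\begin{thm}\label{dyadic}
Let $F$ be the function field of the elliptic curve $y^2+xy=x^3+x$ over $\mbb Q_2$, which has good reduction. Then $\Sha(F,S)\ne1$. That is, some element of $F^\times$ is a norm from $F(\zeta_8)$ at every discrete valuation, but is not a global norm.
\end{thm}

\begin{proof}
The discriminant is $-63$, so the Weierstrass model $\wh X$ is smooth. The function $x$ gives a finite map $\wh X\to\mbb P^1_T$ of degree two. It is \'etale over the point $Q:x=1$ of $\mbb P^1_k$, and the fiber there consists of two $k$-points. Let $\mc P=\{P_1,P_2\}$ be this fiber, and let $U$ be its complement. We now write $F_1,F_2,F_0$ for the fields attached to $Q$, to $\mbb P^1_k\smallsetminus Q$ and to the branch at $Q$. Then $F_{P_i}=F_1$, both branch fields equal $F_0$, and $F_U=F\otimes_{K(x)}F_2$. Moreover $F_2$ contains $K\langle z\rangle$, where $z=1/(x-1)$.

Take $g$ as in Lemma~\ref{disc}, and consider the class of $(g,1)$ in \eqref{cosets}. If it is trivial, then $(g,1)=h\cdot(h_1,h_2)$ with $h\in S(F_U)$ and $h_i\in S(F_1)$. Taking norms along $x$, we find that
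\[r:=g\cdot N_{F_U/F_2}(h)^{-1}=h_1h_2\]
lies in $S(F_2)\cap S(F_1)=S(K(x))$.

The divisor of $x$ is $2A-2O$, where $A=(0,0)$ and $O$ is the origin. Both are $K$-points that specialize into $U$. The valuation of $F_U$ at either point extends uniquely to $L\otimes_KF_U$, so the norm one element $h$ is a unit there. The points $x=0$ and $x=\infty$ are $z=-1$ and $z=0$. The values of $r$ at these points are therefore $g(-1)h(A)^{-2}$ and $g(0)h(O)^{-2}$. These values are $\R$-equivalent, and squares are trivial in $S(K)/\R$. This contradicts Lemma~\ref{disc}.
\end{proof}

\subsection{An infinite obstruction}

Let $k$ be algebraically closed of characteristic $2$, and let $K=k((t))$. Put $L=K(\pi)$, where $\pi^4+t^3\pi+t=0$. The automorphisms of $L/K$ are $\sigma_a:\pi\mapsto\pi+at$ for $a\in\mbb F_4$, and the only ramification break is $3$. Here $S(K)/\R$ is trivial.

Let $\kappa$ be either $k((u))$ or a one-variable function field over $k$. Extend the differential $d$ of $\kappa/k$ coefficientwise to $L_\kappa=\kappa((t))(\pi)$, with $dt=d\pi=0$. It commutes with $\Sigma$. Every $b\in L_\kappa^\times$ is a unit times a power of $\pi$, so
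\[db/b=\sum_{0\le i\le3,\ j\ge0}\omega_{ij}\,\pi^it^j\]
for certain differentials $\omega_{ij}$ of $\kappa$. Define a homomorphism $\theta$ on $L_\kappa^\times$ by $\theta(b)=\omega_{11}$.

\begin{lemma}\label{theta}
We have $\theta(\sigma(b)/b)=0$ for all $b\in L_\kappa^\times$ and $\sigma\in\Sigma$. The image of $S(\kappa((t)))$ under $\theta$ is $d\kappa$.
\end{lemma}

\begin{proof}
The operator $\sigma_a-1$ sends $1,\pi,\pi^2,\pi^3$ to
\[0,\qquad at,\qquad a^2t^2,\qquad at\pi^2+a^2t^2\pi+a^3t^3.\]
In each case the coefficient of $\pi$ is divisible by $t^2$. This gives the first assertion.

For $c\in\kappa[[t]]$, the norms to $\kappa((t))$ are
\begin{gather*}
N(c)=c^4,\qquad N(1+c\pi)=1+c^4t+c^3t^3,\qquad N(1+c\pi^2)=1+c^4t^2+c^3t^6,\\
N(1+c\pi^3)=1+(c+c^4)t^3+c^2t^6+c^3t^9.
\end{gather*}
For $0\le i\le3$, an element congruent to $1$ modulo $\pi^{i+1}$ has norm congruent to $1$ modulo $t^{i+1}$ (\cite[V, \S6]{Se}). It follows that any $g$ of norm one has the form $(1+a\pi^3)(1+th)$, with $a\in\mbb F_4$ and $h$ integral. Then $dg/g\equiv t\,dh\bmod t^2$, so $\theta(g)$ is exact.

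Conversely, let $c\in\kappa$. Then $N(1+ct\pi)\equiv1\bmod t^5$, while
\[N(1+wt^2\pi^3)=1+t^5(w+w^2t^5+w^4t^6+w^3t^{10}).\]
By Hensel's lemma there is a $w\in\kappa[[t]]$ such that $g=(1+ct\pi)(1+wt^2\pi^3)$ has norm one. This element satisfies $\theta(g)=dc$.
\end{proof}

\begin{thm}\label{infinite}
Let $E$ be a supersingular elliptic curve over $k$, and let $F=K(E)$. Then there is a surjective homomorphism $\Sha(F,S)\to k$.
\end{thm}

\begin{proof}
Take $\wh X=E\times_kT$. At a closed point $P$ with local parameter $u$, put $O_P=k[[u]]$ and $\kappa_P=k((u))$. Then $F_\wp=\kappa_P((t))$, and $L\otimes_KF_P$ is the fraction field of the factorial ring $k[[u,\pi]]$. If $g\in S(F_P)$, then its multiplicities add up to zero on each $\Sigma$-orbit of height one primes. So $g$ is a unit of $k[[u,\pi]]$ times a product of elements $\sigma(b)/b$. By Lemma~\ref{theta}, $\theta(g)$ is both regular and exact. Thus $\theta(S(F_P))\subseteq dO_P$.

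For $U=E\smallsetminus\mc P$ we have $F_U\subset k(E)((t))$, and $F_U\subset F_P$ for all $P\in U$. So $\theta(S(F_U))$ consists of exact rational differentials that are regular on $U$. By \eqref{cosets} and Theorem~\ref{comparison}, as $\mc P$ grows the maps $\theta$ induce a homomorphism
\[\Sha(F,S)\longrightarrow\Bigl(\bigoplus_{P}d\kappa_P/dO_P\Bigr)\Big/\,d\bigl(k(E)\bigr).\]
It is surjective by Lemma~\ref{theta}. The kernel of $d$ on $\kappa_P$ consists of the squares. So the target is the cokernel of Frobenius on
\[\Bigl(\bigoplus_P\kappa_P/O_P\Bigr)\Big/\,k(E)=H^1(E,\mc O_E)\cong k.\]
Since $E$ is supersingular, Frobenius acts as zero on this group.
\end{proof}

\end{document}
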